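\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,microtype}
\usepackage[unicode,linktocpage]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Free spaces over nets in $C(K)$]{A short construction of Schauder bases in Lipschitz-free spaces over nets in $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Novotn\'y proved that the Lipschitz-free space over a net in $C(K)$, $K$ metrizable compact, has a Schauder basis, and that for infinite $K$ its isomorphism type depends neither on $K$ nor on the net. We give a short self-contained proof. The basis is built directly, for all $K$ at once. The net is replaced by a set of integer-valued functions, listed so that each function has a largest minorant among the first $n$ terms. Passing to this minorant is a $1$-Lipschitz retraction.
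\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, let $\Lip_0(M)$ be the space of real Lipschitz functions on $M$ vanishing at $0$, normed by the Lipschitz constant. Evaluation at $x\in M$ is a functional $\delta(x)\in\Lip_0(M)^*$. The Lipschitz-free space $\F(M)$ is the closed linear span of these functionals, and $\delta:M\to\F(M)$ is an isometric embedding.

Each Lipschitz map $T$ from $M$ into a Banach space with $T(0)=0$ determines a unique bounded operator $\widehat T$ on $\F(M)$ such that $\widehat T\delta=T$, and $\|\widehat T\|=\Lip(T)$. In the same way, Lipschitz maps between metric spaces which preserve the base points induce operators between the free spaces. Up to isometry, $\F(M)$ does not depend on the base point, so bi-Lipschitz equivalent spaces have isomorphic free spaces. We refer to \cite{GK,W} for these facts.

\medskip

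Dutrieux and Ferenczi \cite{DF} showed that $\F(C(K))\cong\F(c_0)$ for every infinite metrizable compact $K$. H\'ajek and Novotn\'y \cite{HN} obtained the analogous statement for nets, and proved that the free space over a net in $C(K)$ has a Schauder basis. They construct commuting retractions on the integer grid of $c_0$ by a coordinatewise induction. They then reach $C(K)$ through Aharoni's embedding theorem, Lindenstrauss's retraction theorem, an $\ell_1$-sum theorem and Pe\l czy\'nski's decomposition method.

Later work extended both steps. The $\ell_1$-sum theorem is generalized in \cite{AACD,AM}, and bases for free spaces over certain finitely generated groups are given in \cite{DK}. H\'ajek and Medina found two further proofs of the basis theorem, valid for larger classes of spaces. The one in \cite{HM1} uses coefficient quantization, and the one in \cite{HM2} uses the Bourgain--Delbaen representation of $\mathcal L_\infty$-spaces. Recently Sar\i\ \cite{S} gave a very short construction of $2$-Lipschitz commuting retractions on the balls of the grid of $c_0$.

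\medskip

The aim of this note is a simpler proof of the full result of \cite{HN} on nets in $C(K)$. Let $\cN$ be a net in a Banach space isomorphic to $C(K)$, $K$ metrizable compact, or in the positive cone $c_0^+$ of $c_0$. We prove that $\F(\cN)$ has a Schauder basis (Theorem~\ref{main}), and that all these free spaces are isomorphic to one another once finite $K$ are excluded (Theorem~\ref{iso}).

The basis comes from one order-theoretic observation, Lemma~\ref{key}. If a finite set of integer-valued functions is closed under joins and under moving all values one step towards zero, then the map which sends a function to its largest minorant in that set is $1$-Lipschitz. For nested sets these maps commute automatically. The lemma applies to $C(K)$ as readily as to $c_0$, so no transfer from $c_0$ is needed, and neither is a basis or any other representation of $C(K)$. The whole proof of Theorem~\ref{main} consists of Proposition~\ref{split} and Section~\ref{sec:basis}.

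The order and the shrinking map that we use appear, for the grid of $c_0$, in \cite{S}. There the finite sets are closed downwards, which is possible because a point of the grid has only finitely many minorants. This fails for general $K$, and closure under joins takes its place. The idea of rounding to integer values in an ambient $\ell_\infty$-space is used in \cite{HM2}.

Section~\ref{sec:structure} is needed only for the mutual isomorphism. It keeps the scheme of \cite{DF,HN}, but the $\ell_1$-sum step is reduced to a single formula. We include brief proofs of the theorems of Aharoni and Lindenstrauss, so that only textbook facts are quoted.

\medskip

We now fix the terminology. A metric space is \emph{$a$-separated} if distinct points are at distance at least $a$, and \emph{uniformly discrete} if this holds for some $a>0$. A subset $N\subset M$ is an \emph{$(a,b)$-net}, where $a,b>0$, if it is $a$-separated and every point of $M$ is within distance $b$ of a point of $N$. It is a \emph{net} if this holds for some $a,b$. A linear isomorphism maps a net onto a bi-Lipschitz equivalent net. Hence among Banach spaces we need only treat $C(K)$ itself, and this covers $c_0$ and all finite dimensional spaces. Two elementary remarks will be used repeatedly.
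\begin{enumerate}
\item[(R1)] If $T$ is defined on an $a$-separated space and $d(Tx,Ty)\le L\,d(x,y)+C$ for all $x,y$, then $T$ is $(L+C/a)$-Lipschitz.
\item[(R2)] A map which moves each point of a $3b$-separated set by at most $b$ is bi-Lipschitz on that set, since it changes each distance by at most two thirds of its value.
\end{enumerate}

The following splitting also occurs in the proof of \cite[Theorem 4]{HN}.

\begin{proposition}\label{split}
If $N$ is a net in a uniformly discrete space $M$, then
\[
\F(M)\cong\F(N)\oplus\ell_1(M\setminus N).
\]
\end{proposition}

\begin{proof}
Take the base point in $N$, and let $q:M\to N$ be the identity on $N$ with $\sup_x d(x,qx)<\infty$. Let $(e_x)_{x\in M\setminus N}$ be the unit vectors of $\ell_1(M\setminus N)$, and put $e_x=0$ for $x\in N$. The map $Tx=(\delta(qx),e_x)$ is Lipschitz by (R1). The operator
\[
U\Big(\mu,\sum_x c_xe_x\Big)=\mu+\sum_x c_x\big(\delta(x)-\delta(qx)\big)
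\]
is bounded. Evaluating on the vectors $\delta(x)$, $(\delta(y),0)$ and $(0,e_x)$ shows that $U$ and $\widehat T$ are mutually inverse.
\end{proof}

\section{Structural properties}\label{sec:structure}

In this section each of $X,Y$ denotes either $c_0^+$ or a space $C(K)$ with $K$ an infinite metrizable compact. The first two lemmas are the theorems of Aharoni \cite{A} and Lindenstrauss \cite{L}; see \cite{KL,K} for the optimal constants.

\begin{lemma}\label{embed}
Every separable metric space $M$ admits a bi-Lipschitz embedding into $X$.
\end{lemma}

\begin{proof}
A sequence of disjointly supported norm one functions in $C(K)$ spans a copy of $c_0$, so we may take $X=c_0^+$. Let $(x_n)_{n\ge0}$ be dense in $M$ and put
\[
f_n(x)=\Big(2\min_{j<n}d(x,x_j)-d(x,x_n)\Big)^+,\qquad n\ge1.
\]
Each $f_n$ is $3$-Lipschitz, and $f_n(x)\to0$ by density. Suppose that $d(x,y)=3r>0$. Let $n$ and $m$ be the first indices with $d(x,x_n)\le r$ and $d(y,x_m)\le r$. They are different, say $m<n$. Then $f_n(x)\ge 2r-r=r$, while $f_n(y)=0$ because $d(y,x_m)\le r$ and $d(y,x_n)\ge2r$. So $x\mapsto(f_n(x))_{n\ge1}$ is the required embedding.
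\end{proof}

\begin{lemma}\label{extend}
Every Lipschitz map from a subset of a metric space $M$ into $X$ has a Lipschitz extension $M\to X$.
\end{lemma}

\begin{proof}
Lipschitz maps into an $\ell_\infty$-space extend coordinatewise. It therefore suffices to find Lipschitz retractions of $\ell_\infty$ onto $c_0^+$ and of $\ell_\infty(K)$ onto $C(K)$. The first is $x\mapsto(x-\limsup_n x_n^+)^+$. For the second, fix a metric $\rho$ on $K$, and for $f\in\ell_\infty(K)$ put
\[
f_n(s)=\inf_{t\in K}\big(f(t)+n\rho(s,t)\big),\qquad
\omega_n=\|f-f_n\|,\qquad
r(f)=\inf_{n\ge1}\,(f_n+\omega_n).
\]
The functions $f_n$ are continuous and $f_n\le f_{n+1}\le f$, so $\omega_n$ decreases to a limit $\omega$. For $m\ge n$ we have $f_m+\omega_m\ge f_n+\omega_n-(\omega_n-\omega)$. Hence $r(f)$ is within $\omega_n-\omega$ of $\min_{j\le n}(f_j+\omega_j)$, and so $r(f)\in C(K)$. If $f$ is continuous, then $\omega=0$ by uniform continuity, and $f\le f_n+\omega_n\le f+\omega_n$ gives $r(f)=f$. Finally, $f\mapsto f_n$ is $1$-Lipschitz and $f\mapsto\omega_n$ is $2$-Lipschitz, so $r$ is $3$-Lipschitz.
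\end{proof}

\begin{proposition}\label{compl}
If $\cN$ is a net in $X$ and $\cM$ is a net in $Y$, then $\F(\cN)$ is isomorphic to a complemented subspace of $\F(\cM)$.
\end{proposition}

\begin{proof}
Let $\cM$ be an $(a,b)$-net. By Lemma~\ref{embed} and a dilation, $\cN$ is bi-Lipschitz equivalent to a $3b$-separated subset of $Y$. By (R2), moving this subset into $\cM$ gives a bi-Lipschitz embedding $i:\cN\to\cM$. Extend $i^{-1}$ to a Lipschitz map $\cM\to X$ by Lemma~\ref{extend}. Follow it by a map $X\to\cN$ which fixes the points of $\cN$ and moves all points by a bounded amount. The composition $p:\cM\to\cN$ is Lipschitz by (R1), and $pi$ is the identity. With $i(0)$ as the base point of $\cM$, the same identity holds for the induced operators.
\end{proof}

Let $G$ be the set of integer-valued elements of $c_0$, and let $G^+=G\cap c_0^+$, which is a net in $c_0^+$. Put $E=\big(\bigoplus_{n=1}^\infty\F(G^+)\big)_{\ell_1}$. We use Pe\l czy\'nski's method in the following form \cite[Theorem 2.2.3]{AK}: if a Banach space is isomorphic to its countable $\ell_1$-sum, as $E$ is, then it is isomorphic to each of its complemented subspaces that contains a complemented copy of it.

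\begin{theorem}\label{iso}
Let $\cN$ be a net in $c_0^+$ or in a Banach space isomorphic to $C(K)$, $K$ an infinite metrizable compact. Then $\F(\cN)\cong E$. In particular, all these free spaces are mutually isomorphic.
\end{theorem}

\begin{proof}
By Proposition~\ref{compl}, each of $\F(\cN)$ and $\F(G^+)$ contains a complemented copy of the other, and $\F(G^+)$ is complemented in $E$. It remains to find a complemented copy of $E$ in $\F(G^+)$.

Split $\N$ into infinitely many infinite sets, and view $x\in G^+$ as a sequence of rows $x^n\in G^+$. Let $t(x)=\max_{m\ne n}\min(\|x^m\|,\|x^n\|)$ be the second largest norm of a row. The map $x\mapsto(x-t(x))^+$ takes $G^+$ into itself, is $2$-Lipschitz, and leaves at most one nonzero row. If $y$ and $z$ each have at most one nonzero row, then $\sum_n\|y^n-z^n\|\le2\|y-z\|$. Hence
\[
T:G^+\to E,\qquad Tx=\Big(\delta\big((x^n-t(x))^+\big)\Big)_{n=1}^\infty,
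\]
is $4$-Lipschitz. Let $J:E\to\F(G^+)$ be the norm one operator which, on the $n$-th summand, is induced by the inclusion of $G^+$ as the $n$-th row. Since $t$ vanishes on elements supported in one row, $\widehat TJ$ is the identity of $E$.
\end{proof}

\section{Schauder basis}\label{sec:basis}

We begin with the usual criterion, found in \cite[Lemma 6]{CD} and \cite[Theorem 13]{HN}.

\begin{proposition}\label{crit}
Let $M=\{\mu_0,\mu_1,\dots\}$ be a metric space listed without repetition, and let $M_n=\{\mu_0,\dots,\mu_n\}$. Suppose that $\fii_n:M\to M_n$, $n\ge0$, are $L$-Lipschitz retractions with $\fii_m\fii_n=\fii_m$ for $m\le n$. Then $\F(M)$ has a Schauder basis with constant at most $L$.
\end{proposition}

\begin{proof}
Take $\mu_0$ as the base point. The vectors $\xi_k=\delta(\mu_k)-\delta(\fii_{k-1}\mu_k)$, $k\ge1$, are nonzero and have the same linear span as $\delta(M)$. The operator induced by $\fii_n$ has norm at most $L$, fixes $\xi_k$ for $k\le n$, and annihilates $\xi_k$ for $k>n$. So the partial sum projections of $(\xi_k)$ have norm at most $L$.
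\end{proof}

\begin{definition}
Let $S$ be a set and $f,g\in\ell_\infty(S)$. We write $g\preceq f$ if $g(s)$ lies between $0$ and $f(s)$ for every $s\in S$. A nonempty finite set $F\subset\ell_\infty(S)$ is \emph{consistent} if no two of its members have opposite signs at any point. Its \emph{join} is then
\[
\bigvee F=\max_{f\in F}f^+-\max_{f\in F}f^-.
\]
We also put $\sigma f=\sgn(f)\,(|f|-1)^+$.
\end{definition}

The join takes at each point the value of largest modulus. Thus a nonempty finite set has an upper bound for $\preceq$ exactly when it is consistent, and the join is its least upper bound. The map $\sigma$ is $1$-Lipschitz and preserves the order, consistency and joins. Since $(\sigma^mf)^\pm=(\pm f-m)^+$, for $m\in\N$ we have
\begin{equation}\label{shift}
\|f-g\|\le m\quad\Longrightarrow\quad\sigma^mf\preceq g.
\end{equation}

\begin{lemma}\label{key}
Let $H$ be a countably infinite set of bounded integer-valued functions on $S$ with $\sigma H\subset H$. Let $M\subset\ell_\infty(S)$ be the set of joins of consistent finite subsets of $H$. Then $M$ satisfies the assumptions of Proposition~\ref{crit} with $L=1$.
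\end{lemma}

\begin{proof}
\emph{The enumeration.} In any list of $H$, replace each $h$ by the string $0=\sigma^{\|h\|}h,\dots,\sigma h,h$, and delete repetitions. This gives a list $h_0=0,h_1,h_2,\dots$ in which $\sigma h_k$ precedes $h_k$ for $k\ge1$. Let $A_k$ be the set of joins of consistent subsets of $\{h_0,\dots,h_k\}$. The sets $A_k$ are finite, are closed under joins, and increase to $M$. Moreover $\sigma A_k\subset A_{k-1}$, because $\sigma$ preserves joins.

List $M$ by taking first $\mu_0=0$, then $A_1\setminus A_0$, then $A_2\setminus A_1$, and so on. Within each of these blocks, always take next a $\preceq$-\emph{maximal} element among those not yet listed. We claim that every initial segment $M_n$ is closed under $\sigma$ and under joins.

Indeed, choose $k\ge1$ with $A_{k-1}\subset M_n\subset A_k$. Then $\sigma M_n\subset A_{k-1}\subset M_n$. Let $F\subset M_n$ be consistent. If $\bigvee F\in A_{k-1}$ there is nothing to prove. Otherwise $\bigvee F$ lies in the block $A_k\setminus A_{k-1}$, and so does some $f\in F$. As $f\preceq\bigvee F$, the join is listed no later than $f$, so it belongs to $M_n$.

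\emph{The retractions.} For $f\in M$ put
\[
\fii_nf=\bigvee\{g\in M_n: g\preceq f\}.
\]
The set on the right contains $0$ and is bounded above by $f$. By the claim, $\fii_nf$ is therefore the largest element of $M_n$ below $f$. In particular $\fii_n$ is a retraction onto $M_n$. If $m\le n$, then $f$ and $\fii_nf$ have the same minorants in $M_m$, whence $\fii_m\fii_n=\fii_m$.

Let $f,g\in M$ be distinct, and write $m=\|f-g\|\in\N$, $u=\fii_nf$, $v=\fii_ng$. Then $\sigma^mu\in M_n$, and $\sigma^mu\preceq\sigma^mf\preceq g$ by \eqref{shift}. Hence $\sigma^mu\preceq v$, which gives $|u|-m\le|v|$. By symmetry $\big||u|-|v|\big|\le m$, so $|u-v|\le m$ at the points where $uv\ge0$. At the remaining points $f$ and $g$ have opposite signs, and
\[
|u-v|=|u|+|v|\le|f|+|g|=|f-g|\le m.
\]
Thus $\fii_n$ is $1$-Lipschitz.
\end{proof}

\begin{theorem}\label{main}
Let $\cN$ be a net in $c_0^+$ or in a Banach space isomorphic to $C(K)$, $K$ a metrizable compact. Then $\F(\cN)$ has a Schauder basis.
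\end{theorem}

\begin{proof}
We may assume that $\cN$ is an $(a,b)$-net in $X=c_0^+\subset\ell_\infty$ or in $X=C(K)\subset\ell_\infty(K)$. It is countable, since $X$ is separable.

Let $\cN_0$ be a maximal $(3b+3)$-separated subset of $\cN$. It is a net in $\cN$ and in $X$, so it is unbounded. Fix a norm one vector $e\in X$. For $f\in\cN_0$, any point of $\cN$ within distance $b$ of $f+2be$ is at distance between $b$ and $3b$ from $f$, and so lies outside $\cN_0$. Hence $\cN\setminus\cN_0$ is infinite, and Proposition~\ref{split} gives
\begin{equation}\label{first}
\F(\cN)\cong\F(\cN_0)\oplus\ell_1.
\end{equation}

Let $[f]$ be the pointwise integer part of $f$. By (R2), the map $f\mapsto[f]$ is a bi-Lipschitz bijection of $\cN_0$ onto its image $[\cN_0]$. Put
\[
H=\{\sigma^k[f]: f\in\cN_0,\ k\ge0\},
\]
and let $M$ be the set of joins from Lemma~\ref{key}. It is countable and $1$-separated, and $\F(M)$ has a Schauder basis by Proposition~\ref{crit}.

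Since $\sigma$ is $1$-Lipschitz and maps $X$ into $X$, each element of $H$ is within distance $1$ of a point of $X$. If $g_1,\dots,g_r\in H$ are consistent and $\|g_i-f_i\|\le1$ with $f_i\in X$, then their join is within distance $2$ of $\max_i f_i^+-\max_i f_i^-\in X$. So all points of $M$ are at a bounded distance from $X$, hence from $[\cN_0]$. That is, $[\cN_0]$ is a net in $M$. By Proposition~\ref{split}, $\F(M)\cong\F(\cN_0)\oplus\ell_1(\Gamma)$ for an at most countable set $\Gamma$. Together with \eqref{first} this yields
\[
\F(\cN)\cong\F(\cN_0)\oplus\ell_1(\Gamma)\oplus\ell_1\cong\F(M)\oplus\ell_1,
\]
and a direct sum of two spaces with Schauder bases has a Schauder basis.
\end{proof}

Lemma~\ref{key} also recovers the quantitative statements of \cite{HN} about grids.

\begin{corollary}
The free space over the integer grid $G\subset c_0$ has a monotone Schauder basis.
\end{corollary}

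\begin{proof}
Apply Lemma~\ref{key} with $H=M=G$, and then Proposition~\ref{crit}.
\end{proof}

\begin{remark*}
Give $G$ instead the metric of a Banach space with a normalized unconditional basis $(e_i)$, whose unconditional constant is $\kappa$ and whose basis constant is $\beta$. Apply Lemma~\ref{key} to $H=\{me_i:m\in\Z,\ i\in\N\}$, so that again $M=G$. Each $A_k$ is now a box, and the coordinatewise truncation $\psi_k$ onto it is $\kappa$-Lipschitz. If $h_k=me_i$, then $\psi_kx-\psi_{k-1}x\in\{0,\sgn(m)e_i\}$ for all $x$. For $A_{k-1}\subset M_n\subset A_k$ we have $\psi_{k-1}x\preceq\fii_nx\preceq\psi_kx$, so also $\fii_nx-\psi_{k-1}x\in\{0,\sgn(m)e_i\}$. Therefore $\|\fii_nx-\fii_ny\|\le\kappa\|x-y\|+1$. The grid is $\frac1{2\beta}$-separated, so (R1) gives the Lipschitz constant $\kappa+2\beta$ of \cite[Lemma 14]{HN}.
\end{remark*}

\end{document}
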